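\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dissipative realizations on the polydisk]
{Contractive functions on the polydisk without dissipative realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{transfer function realization, multidimensional systems,
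von Neumann's inequality, test functions}

\subjclass[2020]{47A48, 47A13, 93B15, 14P10}


\begin{abstract}
We solve a problem of Kalyuzhniy-Verbovetzky by showing that, in three or
more variables, a contractive polynomial on the polydisk which vanishes at the
origin need not be the transfer function of a dissipative scattering system.
Systems of any fixed higher order do no better: the largest ball of realizable
functions always has radius $1/K_n$, where $K_n$ is the best constant in
von Neumann's inequality. We also show that no finite family of matrix-valued
test functions gives a realization formula for all contractive functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\DD$ is the open unit disk, $\TT$ is its boundary and
$\|\cdot\|_\infty$ is the supremum norm on $\DD^n$. The \textit{Schur class}
$\cS_n$ consists of the holomorphic functions $\theta\colon\DD^n\to\CC$ with
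$\|\theta\|_\infty\le 1$. A \textit{realization formula} represents such
functions as transfer functions of linear systems that do not create energy;
see \cite{am} for background. By a \textit{strict tuple} we mean an $n$-tuple of
commuting square matrices of norm less than $1$. The basic result is due to
Agler \cite{ag}. For the fact that matrices suffice in (1), see \cite{amy}.

\begin{introthm}
\label{agler}
For $\theta\in\cS_n$, the following are equivalent:
\begin{enumerate}
\item $\|\theta(T)\|\le 1$ for every strict tuple $T$.
\item There are a Hilbert space $X$, orthogonal projections $P_1,\ldots,P_n$ on
$X$ with sum $I$, and a unitary operator
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ on $X\oplus\CC$
such that
\[
\theta(z)=D+CP(z)(I-AP(z))^{-1}B,\qquad P(z):=\textstyle\sum_k z_kP_k .
\]
\end{enumerate}
\end{introthm}

Let $K_n\in[1,\infty]$ be the supremum of $\|q(T)\|$ over all strict tuples $T$
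and all polynomials $q\in\cS_n$. The inequalities of von Neumann and And\^o
\cite{an} say that $K_1=K_2=1$, so Theorem \ref{agler} covers all of $\cS_1$ and
$\cS_2$. Varopoulos \cite{va} proved that $K_n\to\infty$. The next example is
from the addendum to \cite{va} by Kaijser and Varopoulos, in the sharper form
given by Holbrook \cite{ho}.

\begin{introthm}
\label{kv}
The polynomial $v(z):=2(z_1^2+z_2^2+z_3^2)-(z_1+z_2+z_3)^2$ has
$\|v\|_\infty=5$, and there is a triple $T$ of commuting $4\times4$ contractions
with $\|v(T)\|=6$. Thus $K_n\ge 6/5$ for $n\ge3$.
\end{introthm}

Kalyuzhniy-Verbovetzky \cite{k2} introduced a wider class of systems. A
\textit{dissipative realization} of $\theta$ consists of a Hilbert space $X$ and
operators $G_1,\ldots,G_n$ on $X\oplus\CC$ such that the pencil
$Q(z)=\sum_k z_kG_k$ is contractive for $z\in\TT^n$ and
\begin{equation}
\label{transfer}
\theta(z)=D(z)+C(z)(I-A(z))^{-1}B(z),\quad\text{where }
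Q=\begin{bmatrix}A&B\\C&D\end{bmatrix}.
\end{equation}
Such a function belongs to $\cS_n$ and vanishes at $0$. If the pencil is
required to be unitary on $\TT^n$, one gets exactly the functions of Theorem
\ref{agler} that vanish at $0$, see \cite{k3}. However, for $n\ge3$ a contractive
pencil can itself violate von Neumann's inequality \cite{k1}, so the failure of
that inequality does not by itself rule out dissipative realizations.
Problem 1.3 of the collection edited by Blondel and Megretski \cite{k4} asks
whether every contractive holomorphic function on $\DD^n$ that vanishes at $0$
has a dissipative realization. It is posed for operator-valued functions, and we
know of no earlier solution. The answer is negative even for scalar ones.

\begin{introthm}
\label{answer}
Every $\theta\in\cS_n$ with $\theta(0)=0$ has a dissipative realization if and
only if $n\le2$. For $n\ge3$, the polynomial $v/5$ has none.
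\end{introthm}

The proof of the last assertion is a short polarization argument, and it depends
on the linearity of $Q$. One could therefore hope to rescue the formula by using
systems of higher order, or by adding finitely many functions such as $v/5$ to
the coordinates. Our main results say that neither remedy works.

Let $E$ be a finite-dimensional space of holomorphic functions on $\DD^n$ which
contains $1,z_1,\ldots,z_n$, and let $\cL(H)$ denote the bounded operators on a
Hilbert space $H$. An \textit{$E$-realization} of $\theta$ is a representation
\eqref{transfer} with $Q\in E\otimes\cL(X\oplus\CC)$, where $\|Q(z)\|\le1$ and
$I-A(z)$ is invertible for every $z\in\DD^n$. The Hilbert space $X$ is
arbitrary. We call $E$ \textit{regular} if there is a point $\zeta\in\TT^n$ at
which every $\psi\in E$ has an expansion
\begin{equation}
\label{regular}
\psi(z)=\psi_0+\textstyle\sum_k\psi_k\,(z_k-\zeta_k)+o(|z-\zeta|),
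\qquad \psi_0,\ldots,\psi_n\in\CC,
\end{equation}
as $z\to\zeta$ nontangentially, that is, with $|z-\zeta|/\min_k(1-|z_k|)$
bounded. If $E$ consists of rational functions, then it is regular, because a
common denominator cannot vanish on all of $\TT^n$. The polynomials of degree at
most $d$ correspond to systems of order $d$.

\begin{introthm}
\label{radius}
Let $E$ be regular and $r>0$. The following are equivalent:
\begin{enumerate}
\item Every polynomial $p$ with $p(0)=0$ and $\|p\|_\infty\le r$ has an
$E$-realization.
\item Every holomorphic $\theta$ with $\theta(0)=0$ and $\|\theta\|_\infty\le r$
has a dissipative realization.
\item $rK_n\le1$.
\end{enumerate}
\end{introthm}

The second remedy comes from the work of Ambrozie and Timotin \cite{at}, Ball
and Bolotnikov \cite{bb}, and Dritschel and McCullough \cite{dm}, who extended
Theorem \ref{agler} by replacing the coordinates with other functions.
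A \textit{test function} is a holomorphic map $\Psi\colon\DD^n\to M_m(\CC)$ with
$\|\Psi(z)\|<1$ for all $z$. A \textit{$\Psi$-realization} of $\theta$ is a
representation
\begin{equation}
\label{test}
\theta(z)=D+C\Psi_X(z)(I-A\Psi_X(z))^{-1}B,\qquad \Psi_X(z):=\Psi(z)\otimes I_X,
\end{equation}
where $X$ is a Hilbert space and
$\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is a constant
contraction on $(\CC^m\otimes X)\oplus\CC$. A finite family of test functions
can be replaced by its direct sum. In the next theorem nothing is assumed about
boundary behaviour.

\begin{introthm}
\label{notest}
Let $n\ge3$. For every test function $\Psi$ there is a polynomial $p$ with
$p(0)=0$ and $\|p\|_\infty<1$ which has no $\Psi$-realization.
\end{introthm}

Section \ref{tuples} contains the main tool for Theorem \ref{radius}. It says
that if a strict tuple is moved close enough to $\zeta$, then pointwise
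positivity of a function from $E\otimes\cL(H)$ implies positivity at that tuple.
Theorems \ref{answer} and \ref{radius} are proved in section \ref{realsec}.
In section \ref{picksec} we deduce Theorem \ref{notest} from a result of
Scheiderer \cite{sch} on semidefinite representations.

\section{Tuples close to the torus}
\label{tuples}

If $F(z)=\sum_\alpha z^\alpha F_\alpha$ is an operator-valued holomorphic
function on $\DD^n$ and $T$ is a strict tuple, we put
$F(T):=\sum_\alpha T^\alpha\otimes F_\alpha$. This functional calculus respects
products and compositions, and it is continuous for locally uniform convergence.
We say that $T$ is \textit{$E$-contractive} if $\|Q(T)\|\le1$ whenever $H$ is a
Hilbert space and $Q\in E\otimes\cL(H)$ is contractive on $\DD^n$.

\begin{lem}
\label{energy}
If $T$ is $E$-contractive and $\theta$ has an $E$-realization, then
$\|\theta(T)\|\le1$.
\end{lem}

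\begin{proof}
The function $(I-A(z))^{-1}$ is holomorphic on $\DD^n$, so $I-A(T)$ is
invertible and \eqref{transfer} holds with $T$ in place of $z$. For a vector
$u$, put $x:=(I-A(T))^{-1}B(T)u$. The contraction $Q(T)$ maps $(x,u)$ to
$(x,\theta(T)u)$. Hence $\|\theta(T)u\|\le\|u\|$.
\end{proof}

Let $\kappa(s):=(1-s)/(1+s)$. This map is its own inverse, and it interchanges
$\DD$ and the open right half-plane. The next lemma is a variant of the familiar
fact that a simplicial cone carries only one operator system structure,
cf.\ \cite{fnt}.

\begin{lem}
\label{weights}
For every strict tuple $T$ there are finitely many points $z^\nu\in\DD^n$ and
positive semidefinite matrices $W_\nu$ such that
\[
\sum_\nu W_\nu=I,\qquad \sum_\nu\kappa(z^\nu_k)W_\nu=\kappa(T_k)
\quad(k=1,\ldots,n).
\]
\end{lem}

\begin{proof}
We have $\re\kappa(T_k)=(I+T_k^\ast)^{-1}(I-T_k^\ast T_k)(I+T_k)^{-1}\ge cI$ for
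some $c>0$ and all $k$. Splitting $\im\kappa(T_k)$ into its positive and
negative parts, we can write
\[
\kappa(T_k)=cI+\sum_{\lambda\in\{1,i,-i\}}\lambda R_{k,\lambda},
\qquad R_{k,\lambda}\ge0 .
\]
Choose $L>\|\sum_{k,\lambda}R_{k,\lambda}\|$. Let $s^0:=(c,\ldots,c)$ and
$s^{k,\lambda}:=s^0+\lambda Le_k$, where $e_k$ is the $k$-th unit vector. Put
$W_{k,\lambda}:=R_{k,\lambda}/L$ and $W_0:=I-\sum_{k,\lambda}W_{k,\lambda}$.
These matrices are positive semidefinite, they add up to $I$, and
$\sum_\nu s^\nu_kW_\nu=\kappa(T_k)$. Every $s^\nu_k$ has positive real part, so
we can take $z^\nu_k:=\kappa(s^\nu_k)$.
\end{proof}

For $\zeta\in\TT^n$ and $\eps>0$, define an automorphism $\phi_\eps$ of $\DD^n$
by
\[
\phi_\eps(z)_k:=\zeta_k\,\kappa(\eps\kappa(z_k)).
\]
It maps strict tuples to strict tuples. As $\eps\to0$ we have, locally
uniformly in $z$,
\begin{equation}
\label{expand}
\begin{aligned}
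\phi_\eps(z)_k-\zeta_k&=-2\eps\zeta_k\kappa(z_k)+O(\eps^2),\\
1-|\phi_\eps(z)_k|&=2\eps\re\kappa(z_k)+O(\eps^2).
\end{aligned}
\end{equation}

\begin{prop}
\label{move}
Let $E$ be regular, let $\zeta$ be as in \eqref{regular}, and let $T$ be a
strict tuple. There is $\eps_0>0$ such that for $0<\eps<\eps_0$:
\begin{enumerate}
\item $\re F(\phi_\eps(T))\ge0$ for every Hilbert space $H$ and every
$F\in E\otimes\cL(H)$ with $\re F\ge0$ on $\DD^n$,
\item $\phi_\eps(T)$ is $E$-contractive.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (2) follows from (1) applied to
$F=\left[\begin{smallmatrix}I&2Q\\0&I\end{smallmatrix}\right]$, because
$\left[\begin{smallmatrix}I&Q\\Q^\ast&I\end{smallmatrix}\right]\ge0$ if and only
if $\|Q\|\le1$.

It is enough to prove (1) for functions with $F(0)=I$. Indeed, for a general $F$
and $\delta>0$, put $R:=\re F(0)+\delta I$. The function
\[
R^{-1/2}\big(F+\delta I-i\im F(0)\big)R^{-1/2}
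\]
belongs to $E\otimes\cL(H)$, has nonnegative real part and equals $I$ at $0$.
Assertion (1) for this function gives $\re F(\phi_\eps(T))\ge-\delta I$, and
$\delta$ is arbitrary. We assume from now on that $F(0)=I$.

\medskip

\textit{Step 1: bounds which do not depend on $F$.}
Let $z\in\DD^n$ and $\rho:=\max_k|z_k|>0$. For a unit vector $h\in H$, the
function $g(\lambda):=\langle F(\lambda z/\rho)h,h\rangle$ on $\DD$ satisfies
$g(0)=1$ and $\re g\ge0$. By the Herglotz formula,
$\re g(\rho)\ge\frac{1-\rho}{1+\rho}$ and $|g(\rho)|\le\frac{1+\rho}{1-\rho}$.
The norm of an operator is at most twice its numerical radius, so
\begin{equation}
\label{harnack}
\re F(z)\ge\tfrac12(1-\rho)I,\qquad \|F(z)\|\le 4/(1-\rho).
\end{equation}
Both inequalities also hold for $z=0$. Point evaluations span the dual of $E$.
Hence there are points $w^1,\ldots,w^N\in\DD^n$ and a basis
$\chi_1,\ldots,\chi_N$ of $E$ with $\chi_j(w^l)=\delta_{jl}$. Then
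\begin{equation}
\label{coeff}
F=\sum_{j=1}^N\chi_j\otimes F(w^j),\qquad \|F(w^j)\|\le M,
\end{equation}
where $M$ is independent of $F$ and $H$ by \eqref{harnack}.

\medskip

\textit{Step 2: reduction to point evaluations.}
By \eqref{expand}, $\phi_\eps(z)$ tends to $\zeta$ nontangentially, uniformly
for $z$ in a compact set. So \eqref{regular} gives, for $\psi\in E$,
\[
\psi(\phi_\eps(z))=\psi_0-2\eps\sum_k\psi_k\zeta_k\kappa(z_k)+o(\eps)
\]
locally uniformly on $\DD^n$. Evaluate this identity at $T$ and at the points
$z^\nu$ of Lemma \ref{weights}. By that lemma, the constant and linear terms
cancel in the difference below, and we get
\[
\psi(\phi_\eps(T))-\sum_\nu\psi(\phi_\eps(z^\nu))W_\nu=o(\eps).
\]
We apply this to $\chi_1,\ldots,\chi_N$ and use \eqref{coeff}. The result is
\begin{equation}
\label{error}
\Big\|F(\phi_\eps(T))-\sum_\nu W_\nu\otimes F(\phi_\eps(z^\nu))\Big\|
\le\eps\,\eta(\eps),
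\end{equation}
where $\eta(\eps)\to0$ as $\eps\to0$ and $\eta$ does not depend on $F$ or $H$.

\medskip

\textit{Step 3: positivity.}
Let $c>0$ be the least of the numbers $\re\kappa(z^\nu_k)$. By \eqref{expand},
$1-|\phi_\eps(z^\nu)_k|\ge c\eps$ for all $\nu$ and $k$ if $\eps$ is small. Then
\eqref{harnack} gives $\re F(\phi_\eps(z^\nu))\ge\frac12c\eps I$. The matrices
$W_\nu$ are positive semidefinite with sum $I$, so \eqref{error} implies
\[
\re F(\phi_\eps(T))\ge\eps\big(\tfrac12c-\eta(\eps)\big)I .
\]
The right-hand side is nonnegative for all $\eps$ below a bound which is
independent of $F$ and $H$.
\end{proof}

We will repeatedly use the Fej\'er means of a bounded holomorphic function
$\theta$. They are polynomials which have the same value at $0$ as $\theta$,
are bounded by $\|\theta\|_\infty$ on $\DD^n$, and converge to $\theta$ locally
uniformly.

Proposition \ref{move} has a consequence for the dilations of finite order
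studied in \cite{ms}. Even for $4\times4$ matrices, no such dilation forces
von Neumann's inequality.

\begin{cor}
For every $d$ there are a strict triple $S$ of $4\times4$ matrices, commuting
unitaries $U_1,U_2,U_3$ on a Hilbert space $H$ and an isometry
$V\colon\CC^4\to H$ such that $p(S)=V^\ast p(U)V$ for all polynomials $p$ of
degree at most $d$, while $\|p(S)\|>\|p\|_\infty$ for some polynomial $p$.
\end{cor}

\begin{proof}
We may assume that $d\ge1$. Let $E$ be the space of polynomials of degree at
most $d$. Shrinking the triple of Theorem \ref{kv}, we get a strict triple $T$
with $\|v(T)\|>5$. Put $S:=\phi_\eps(T)$ with $\eps$ small. By Proposition
\ref{move}, the map $p\mapsto p(S)$ is unital and completely contractive on
$E\subseteq C(\TT^3)$. The theorems of Arveson and Stinespring \cite{pa} provide
$U$ and $V$. A suitable Fej\'er mean of $v\circ\phi_\eps^{-1}$ satisfies the
last inequality.
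\end{proof}

\section{Theorems \ref{answer} and \ref{radius}}
\label{realsec}

We first prove the general statement and then treat the explicit example.

\begin{proof}[Proof of Theorem \ref{radius}]
(2) implies (1). By the maximum principle, the pencil of a dissipative
realization satisfies $\|Q(z)\|\le\max_k|z_k|$. Hence it is an $E$-realization.

(1) implies (3). Suppose that $rK_n>1$. Then there are a strict tuple $T$ and a
polynomial $q$ with $\|q\|_\infty\le r$ and $\|q(T)\|>1$. The function
\[
\theta_\eps(z):=z_1\,q(\phi_\eps^{-1}(z))
\]
vanishes at $0$, is bounded by $r$, and satisfies
$\theta_\eps(\phi_\eps(T))=\phi_\eps(T)_1\,q(T)$. As $\eps\to0$, the matrix
$\phi_\eps(T)_1$ tends to $\zeta_1I$. By Proposition \ref{move}, we can
therefore fix $\eps$ so that $S:=\phi_\eps(T)$ is $E$-contractive and
$\|\theta_\eps(S)\|>1$. Some Fej\'er mean $p$ of $\theta_\eps$ also satisfies
$\|p(S)\|>1$. We have $p(0)=0$ and $\|p\|_\infty\le r$, but $p$ has no
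$E$-realization by Lemma \ref{energy}.

(3) implies (2). This follows from Theorem \ref{agler} and \cite{k3}; we include
the short argument. Approximation by Fej\'er means shows that
$\|\theta(T)\|\le rK_n\le1$ for every strict tuple $T$. Take the representation
of Theorem \ref{agler}, in which $D=\theta(0)=0$. By unitarity, $B$ and
$\left[\begin{smallmatrix}A\\C\end{smallmatrix}\right]$ are isometries and
$B^\ast A=0$. The projection $\Pi:=I-BB^\ast$ thus satisfies $\Pi A=A$, and
$[\,\Pi\ \ B\,]$ is a contraction. So the pencil
\[
Q(z):=\begin{bmatrix}A\\C\end{bmatrix}P(z)\begin{bmatrix}\Pi&B\end{bmatrix}
\]
is contractive on $\TT^n$. Since $\Pi A=A$, its transfer function is
\[
CP(z)B+\sum_{j\ge1}CP(z)(AP(z))^jB=\theta(z). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{answer}]
The first assertion is the case $r=1$ of Theorem \ref{radius}, because $K_n=1$
exactly when $n\le2$. Now let $n\ge3$, and suppose that $v/5$ has a dissipative
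realization. The terms of degree two in \eqref{transfer} give
$v(z)/5=C(z)B(z)$. By polarization,
\[
\frac15\Big(2\sum_{k=1}^3z_kw_k-\sum_{k=1}^3z_k\sum_{k=1}^3w_k\Big)
=\frac12\big(C(z)B(w)+C(w)B(z)\big).
\]
For $z,w\in\TT^n$, the right-hand side has modulus at most $1$. Let
$\omega:=e^{2\pi i/3}$, $z:=(1,\omega,\omega^2,1,\ldots,1)$ and $w:=\bar z$.
Then the left-hand side equals $6/5$, which is a contradiction.
\end{proof}

\section{Theorem \ref{notest} and Pick interpolation}
\label{picksec}

The entries of a test function need not satisfy \eqref{regular} at any point, so
this section uses a different method. A \textit{spectrahedral shadow} is a
linear image of the solution set of a linear matrix inequality in finitely many
real variables. It makes no difference whether the matrices are real symmetric
or hermitian. Linear images and linear preimages of spectrahedral shadows are
spectrahedral shadows, and so are their intersections with subspaces. We need
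the following case of \cite[Corollary 4.25]{sch}.

\begin{thm}[Scheiderer]
\label{scheiderer}
The cone of polynomials in $\RR[x,y]$ of degree at most $6$ which are
nonnegative on $\RR^2$ is not a spectrahedral shadow.
\end{thm}

Let $\cH_n$ be the cone of holomorphic functions on $\DD^n$ with nonnegative
real part. The \textit{Pick cone} of a finite set $Z\subseteq\DD^n$ is
\[
\cH_n|_Z:=\{f|_Z\mid f\in\cH_n\}\subseteq\CC^Z .
\]
Theorem \ref{notest} is an immediate consequence of the next two propositions.
The first one is the standard lurking isometry argument, as in
\cite{am,bb,dm}.

\begin{prop}
\label{shadow}
Let $\Psi$ be a test function such that every polynomial $p$ with $p(0)=0$ and
$\|p\|_\infty<1$ has a $\Psi$-realization. Then $\cH_n|_Z$ is a spectrahedral
shadow for every finite $Z\subseteq\DD^n$.
\end{prop}

\begin{proof}
Let $\cC$ be the set of all $y\in\CC^Z$ for which there are a Hilbert space $X$
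and vectors $x_z\in\CC^m\otimes X$ such that
\begin{equation}
\label{lmi}
\Big[\,y_z+\bar y_w-\langle x_z,x_w\rangle
+\langle\Psi_X(z)x_z,\Psi_X(w)x_w\rangle\,\Big]_{z,w\in Z}\ge0 .
\end{equation}
The inner products in \eqref{lmi} are linear functions of the Gram matrix of the
$m|Z|$ components of the vectors $x_z$, and this Gram matrix is an arbitrary
positive semidefinite matrix. So $\cC$ is a spectrahedral shadow. It is a cone,
and it is invariant under the addition of imaginary constants. The diagonal of
\eqref{lmi} gives
\[
2\re y_z\ge(1-\|\Psi(z)\|^2)\|x_z\|^2 .
\]
Thus $\re y\ge0$, and the Gram matrices stay bounded when $y$ does. Hence $\cC$
is closed. We will show that $\cC=\cH_n|_Z$.

Suppose that $\re y\ge0$. Put $t_z:=(y_z-1)/(y_z+1)$ and
$x'_z:=\sqrt2\,x_z/(y_z+1)$. After a diagonal congruence, \eqref{lmi} says that
the Gram matrix of the vectors $(\Psi_X(z)x'_z,1)$ dominates that of the vectors
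$(x'_z,t_z)$. This holds if and only if there is a contraction with
\[
\begin{bmatrix}A&B\\C&D\end{bmatrix}
\begin{bmatrix}\Psi_X(z)x'_z\\1\end{bmatrix}
=\begin{bmatrix}x'_z\\t_z\end{bmatrix}\qquad(z\in Z).
\]
Solving for $x'_z$, we see that $y\in\cC$ if and only if some function $\theta$
of the form \eqref{test} satisfies $\theta(z)=t_z$ on $Z$.

Such a function lies in $\cS_n$, by the computation in Lemma \ref{energy}. It
omits the value $1$, by the maximum principle and because $t_z\ne1$. Then
$(1+\theta)/(1-\theta)\in\cH_n$ restricts to $y$. Therefore
$\cC\subseteq\cH_n|_Z$.

Conversely, every $f\in\cH_n$ can be written as $ib+c(1+\theta)/(1-\theta)$ with
$b\in\RR$, $c\ge0$, $\theta\in\cS_n$ and $\theta(0)=0$. The function $\theta$ is
a pointwise limit of polynomials $p$ with $p(0)=0$ and $\|p\|_\infty<1$. By
hypothesis, $(1+p)/(1-p)$ restricts to an element of $\cC$ for each of them.
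The properties of $\cC$ noted above give $f|_Z\in\cC$.
\end{proof}

We recall the Herglotz representation on the polydisk, see \cite{kp} or
\cite[Section 2.4]{ru}. Here $\NN$ includes $0$, $\sigma$ is the Haar measure of
$\TT^3$, and $\hat\mu(\alpha):=\int\zeta^{-\alpha}d\mu(\zeta)$. For $f\in\cH_3$,
the measures $\re f(\rho\zeta)\,d\sigma(\zeta)$ converge weakly, as
$\rho\uparrow1$, to a finite positive measure $\mu_f$ on $\TT^3$. A finite
positive measure $\mu$ is of this form if and only if $\hat\mu$ vanishes outside
$\NN^3\cup(-\NN^3)$.

\begin{prop}
\label{noshadow}
Let $n\ge3$, and let $Z$ consist of the points $z\in\DD^n$ with
$z_1^{76}=z_2^{76}=z_3^{76}=\frac12$ and $z_k=0$ for $k>3$. Then $\cH_n|_Z$ is
not a spectrahedral shadow.
\end{prop}

\begin{proof}
The cone $\cH_n|_Z$ is the same for all $n\ge3$, so we take $n=3$. Put
\[
a:=(75,75,75),\qquad J:=\{0,\ldots,75\}^3,\qquad
\Gamma:=\{\zeta\in\TT^3\mid\zeta^a=1\}.
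\]
The group $\Gamma$ is compact, with dual group $\ZZ^3/\ZZ a$. Let
$\sigma_\Gamma$ be its Haar measure. Write $V$ for the space of real-valued
functions on $\Gamma$ which are linear combinations of the $\zeta^\alpha$ with
$\alpha\in J$, and $V_+$ for the cone of nonnegative functions in $V$.

\medskip

\textit{Claim 1.} The measures $\mu_f$, $f\in\cH_3$, which are supported on
$\Gamma$ are exactly the measures $g\,\sigma_\Gamma$ with $g\in V_+$.

\medskip

A coset of $\ZZ a$ is contained in $\NN^3\cup(-\NN^3)$ if and only if it meets
$J$. Indeed, if it is so contained and $\alpha$ is its least element in $\NN^3$,
then $\alpha-a\in-\NN^3$, so $\alpha\in J$. Conversely, if $\alpha\in J$, then
$\alpha+la$ lies in $\NN^3$ for $l\ge0$ and in $-\NN^3$ for $l<0$. For a measure
$\mu$ on $\Gamma$, the function $\hat\mu$ is constant on cosets of $\ZZ a$, and
it is the Fourier transform of $\mu$ on the group $\Gamma$. So the claim follows
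from the Herglotz representation.

\medskip

\textit{Claim 2.} Let
$\Delta(\zeta):=\prod_{k=1}^3|1-\zeta_k^{76}/2|^{-2}$. For each $\alpha\in J$
there is an $\RR$-linear map $\Lambda_\alpha\colon\CC^Z\to\CC$ such that
\[
\Lambda_\alpha(f|_Z)=\int\zeta^\alpha\Delta\,d\mu_f\qquad(f\in\cH_3).
\]

\medskip

This is a form of the kernel identity of Kor\'anyi and Puk\'anszky \cite{kp}.
If $h$ is holomorphic near $\overline\DD$ and $|j|\le75$, then the mean of
$\lambda^jh(\lambda)|1-\lambda^{76}/2|^{-2}$ over $\TT$ equals
\[
\frac1{2\pi i}\oint_\TT
\frac{\lambda^{j+75}\,h(\lambda)\,d\lambda}
{(1-\lambda^{76}/2)(\lambda^{76}-1/2)} .
\]
The only possible poles in $\DD$ are simple poles at the roots of
$\lambda^{76}=\frac12$. We apply the residue theorem in each of the three
variables. It shows that
$\int\zeta^{\pm\alpha}\Delta(\zeta)f(\rho\zeta)\,d\sigma(\zeta)$ is a linear
combination of the values $f(\rho z)$, $z\in Z$, with coefficients independent
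of $f$ and $\rho$. Average the integral for $\alpha$ with the complex conjugate
of the integral for $-\alpha$, and let $\rho\uparrow1$. This proves the claim.

\medskip

Suppose now that $\cH_3|_Z$ is a spectrahedral shadow. Consider the real
subspace $W:=\{y\in\CC^Z\mid\Lambda_a(y)=\Lambda_0(y)\}$. We have $f|_Z\in W$ if
and only if $\int(1-\zeta^a)\Delta\,d\mu_f=0$. Since $\Delta>0$, and since
$\re(1-\zeta^a)>0$ off $\Gamma$, this happens if and only if $\mu_f$ is
supported on $\Gamma$. Define
\[
\Lambda:=(\Lambda_\alpha)_{\alpha\in J},\qquad
L(g):=\Big(\int\zeta^\alpha\Delta g\,d\sigma_\Gamma\Big)_{\alpha\in J}
\quad(g\in V).
\]
By the two claims, $\Lambda(W\cap\cH_3|_Z)=L(V_+)$. The map $L$ is injective,
because $L(g)=0$ implies $\int g^2\Delta\,d\sigma_\Gamma=0$. Hence
\[
V_+=L^{-1}\big(\Lambda(W\cap\cH_3|_Z)\big)
\]
is a spectrahedral shadow.

It remains to find the cone of Theorem \ref{scheiderer} inside $V_+$. Put
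$\beta:=(4,3,3)$ and $\gamma:=(21,22,21)$. For integers $j$ and $l$,
\[
j\beta+l\gamma=(t+j,\,t+l,\,t),\qquad t:=3(j+7l).
\]
This vector lies in $\ZZ a$ only if $j=l=0$. By duality, the homomorphism
$\pi\colon\Gamma\to\TT^2$, $\pi(\zeta):=(\zeta^\beta,\zeta^\gamma)$, is
surjective. If $|j|,|l|\le3$ and $(j,l)\ne(0,0)$, then $3\le|t|\le72$. So
$j\beta+l\gamma$ lies in $J$ when $t>0$, and in $-J=J-a$ when $t<0$.
Consequently $h\circ\pi\in V$ for every real trigonometric polynomial $h$ on
$\TT^2$ of degree at most $3$ in each variable.

If $q\in\RR[x,y]$ has degree at most $6$, then
\[
h_q(e^{2i\xi},e^{2i\eta}):=\cos^6\xi\,\cos^6\eta\;q(\tan\xi,\tan\eta)
\]
defines such a trigonometric polynomial, and $h_q\ge0$ if and only if $q\ge0$ on
$\RR^2$. Thus the cone of Theorem \ref{scheiderer} is the preimage of $V_+$
under the linear map $q\mapsto h_q\circ\pi$. It is then a spectrahedral shadow,
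which contradicts that theorem.
\end{proof}

The restriction $n\ge3$ in Theorem \ref{notest} is necessary, since for $n\le2$
the test function $\mathrm{diag}(z_1,\ldots,z_n)$ realizes all of $\cS_n$ by
Theorem \ref{agler}. We do not know whether, for $n\ge3$, a finite-dimensional
space $E$ which is not regular can give $E$-realizations of all functions in
$\cS_n$.

\end{document}
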